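\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\g}{\gamma}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Spin}{{\rm Spin}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cg}{{\cal G}}
\newcommand{\ce}{{\cal E}}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\medskip\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf THE CONSTRAINT EQUATIONS OF GENERALIZED\\[0.5ex]
PURE SPINORS AND DIMENSIONAL REDUCTION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\bigskip

It is shown which equations a Weyl spinor $\phi$ in $2n$ dimensions must satisfy in order that Cartan's equation $z_a\g^a\phi=0$ have at least $n-m$ independent solutions $z$, that is, in order that $\phi$ be reducible to $2m$ dimensions. For pure spinors these are Cartan's $1,10,66,364,\dots$ quadrics. We determine a minimal system of generators of the ideal of constraints, as a module for $\Spin(2n)$, for all $n$ and $m$. For $m\geq5$ its highest degree is exactly $m+1-\sigma$, where $\sigma$ is the least positive integer with $2^{\sigma-1}+\sigma>m$. This degree does not depend on $n$, and equations of lower degree cannot define even the same set of spinors. The criterion of purity by nullness of the bilinear vectors is extended to every $m$. Reduction to ten dimensions is governed by explicit quadrics and cubics. The exact degree is found also for Dirac spinors and for multiplets.

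\section{INTRODUCTION}

In ref.~\cite{bud} P. Budinich proposed to read the field equation of a fermion multiplet as Cartan's equation
\begin{equation}\label{cartan}
z_a\g^a\phi=0,\qquad a=1,\dots,2n,
\end{equation}
in a momentum space of higher dimension. Smaller multiplets, with their internal symmetries, are obtained there by a dimensional reduction, each step of which halves the spinor and removes two components of the momentum. The geometry of this construction rests on two criteria, Propositions 1 and 3 of \cite{bud}, which go back to \cite{car,che,bt}. They decide by quadratic constraints whether $\phi$ is pure, that is, whether the solutions $z$ of (\ref{cartan}) fill a plane of the maximal dimension $n$.

As is observed in \cite{bud}, the physical multiplets need not be pure. They need only admit some solution of (\ref{cartan}), or survive some of the steps of the reduction. One then needs the constraints for every intermediate dimension $n-m$ of the plane of solutions. That dimension is called the nullity of $\phi$. The obvious constraints are the minors of the linear map $z\mapsto z_a\g^a\phi$, which have degree $n+m+1$. We will find the minimal constraints for all $n$ and $m$, and show that their highest degree is $m-\log_2m+O(1)$, with an exact formula.

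Spinors of intermediate nullity were studied by A. and K. Trautman \cite{tt}, who named them generalized pure spinors and found the gaps in the values of the nullity; see also \cite{bat,mb}. For pure spinors the quadrics generate the whole ideal, by a theorem of Kostant (see \cite{man}). For $n\leq7$ there are finitely many orbits up to scale, whose closures have been studied one by one \cite{kw}; we claim no priority for the equations in these dimensions. In general the varieties in question are collapsings of homogeneous bundles in the sense of Kempf \cite{kempf}, analogous to the rank varieties of tensors \cite[Ch.~7]{wey}. In quantum information the same spinors are the $m$-compressible fermionic states, which are recognized by their correlation matrix \cite{mh}; that criterion involves the complex conjugate spinor and does not give the ideal. We have not found in the literature the generators for general $n$ and $m$, nor the exact degree.

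Our tool is Howe's duality \cite{howe} between $\Spin(2n)$ and the group $O(d)$ which rotates $d$ copies of a spinor. It has been used recently for pure spinors, under the name of fermionic Gaussian states \cite{comm,chen}. For two copies the generator of $O(2)$ is the operator of Bravyi \cite{bravyi}, on which the tests of \cite{tara,tests} are based. To this we add one step: the condition that an equation does not follow from those of lower degree is turned into a condition of divisibility on the quadric of null vectors of $\C^d$, where it can be solved.

Our results concern the geometry of (\ref{cartan}) over the complex numbers. They do not depend on the physical interpretations proposed in \cite{bud}, and do not establish them.

\section{SPINORS, NULLITY AND CARTAN'S EQUATION}

\subsection{Notation}

Let $V=\C^{2n}=E\oplus E^*$, with dual null bases $e_j$ and $f_j$. These act on the spinor space $S=\Lambda E$ by exterior product and by contraction. Let $E_r=\langle e_1,\dots,e_r\rangle$ and $S_r=\Lambda E_r=S_r^+\oplus S_r^-$, the sum of the even and odd parts. Thus $S_0^+=\C$, $S_0^-=0$, and $\dim S_r^\pm=2^{r-1}$ for $r\geq1$. Put $G=\Spin(2n,\C)$.

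The spinor $1$ has weight $(\frac12,\dots,\frac12)$, and $e_j$ lowers the $j$-th coordinate from the right by one. The irreducible module of highest weight $a$ is written $[a]$, and exponents inside the bracket denote repetition.

For $\phi\neq0$ the space $N(\phi)=\{z\in V:z\phi=0\}$ is totally null. For $1\leq m<n$ define the closed cone
\begin{equation}
X_m=\{\phi\in S^+:\ \dim N(\phi)\geq n-m\}.
\end{equation}
The spinors annihilated by $f_{m+1},\dots,f_n$ form $S_m$, and $G$ is transitive on the totally null planes of dimension $n-m<n$. Therefore
\begin{equation}\label{orbit}
X_m=G\cdot S_m^+ .
\end{equation}
Since $S_1^+=\C\cdot1$, the cone $X_1$ consists of the pure spinors of $S^+$ and of zero.

\subsection{Dimensional reduction and internal symmetry}

With the orthonormal generators $\g_{2j-1}=e_j+f_j$ and $\g_{2j}=i(e_j-f_j)$, the operator $\frac12(1-i\g_{2j-1}\g_{2j})$ is the projector on the kernel of $f_j$. It is of the type used in eq.~(6.2) of \cite{bud}. By (\ref{orbit}), $X_m$ is the set of spinors which, in a suitable frame, are unchanged by $n-m$ such reductions.

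In euclidean signature the frame can be chosen real, since the compact spin group is transitive on the same null planes. The ray of $\phi$ is then invariant under the group $U(n-m)$ which acts on the suppressed directions. Conversely, the only lines in $\Lambda\C^k$ invariant under $U(k)$ are $\Lambda^0\C^k$ and $\Lambda^k\C^k$, so a ray invariant under such a $U(k)$ has nullity at least $k$. The equations below thus also decide whether a multiplet has an internal symmetry $U(1),U(2),U(3),\dots$ of this kind.

\subsection{The constraint equations}

Let $I=\bigoplus I_d$ be the ideal of all polynomials vanishing on $X_m$, and put
\begin{equation}
\cg_d=\bigl(I_d\,/\,(S^+)^*\cdot I_{d-1}\bigr)^* .
\end{equation}
Any minimal homogeneous system of generators of $I$ contains exactly $\dim\cg_d$ equations of degree $d$. Define the $\so(2s)$-modules
\begin{equation}
A_{d,k,s}=\Sym^dS_s^+\quad(k\ {\rm even}),\qquad
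A_{d,k,s}=\Lambda^dS_s^-\quad(k\ {\rm odd}),
\end{equation}
and let $c_{d,k,s}(a)$ be the multiplicity of $[a]$ in $A_{d,k,s}$. For $s=0$ the weight $a$ is empty, and the multiplicity is $1$ for even $k$ and $0$ for odd $k$.

\st{Proposition 1:} {\it Let $1\leq m<n$. Then $\cg_1=0$ and
\begin{equation}\label{g2}
\cg_2=\bigoplus_{m<4j\leq n}[1^{n-4j},0^{4j}].
\end{equation}
For $d\geq3$,
\begin{equation}\label{gd}
\cg_d=\bigoplus_k\bigoplus_a\ c_{d,k,s}(a)\,
\Bigl[(\tfrac d2)^{n-m-k},(\tfrac d2-1)^{dk},a_1,\dots,a_s\Bigr].
\end{equation}
Here $k$ runs over the integers with $1\leq k\leq n-m$ and $s:=m-(d-1)k\geq0$, and $a$ runs over the highest weights of $\so(2s)$ with $|a_i|<d/2$ for all $i$.}
\medskip

Now define
\begin{equation}
\sigma(m)=\min\{s\geq1:\ 2^{s-1}+s>m\},\qquad D(m)=m+1-\sigma(m).
\end{equation}

\st{Proposition 2:} {\it Let $5\leq m<n$. The ideal of $X_m$ is generated in degrees at most $D(m)$. Moreover there is a spinor outside $X_m$ which satisfies all equations of $X_m$ of degree less than $D(m)$. Thus $D(m)$ is the exact degree needed, both to generate the ideal and to define the set.}
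\medskip

The first values are
$$
\begin{array}{c|cccccccccccc}
m&5&6&7&8&9&10&11&12&13&20&21&22\\ \hline
D(m)&3&4&4&5&6&7&8&8&9&16&16&17
\end{array}
$$
The case $m=n-1$ is that of the existence of a nonzero solution of (\ref{cartan}). In $26$ dimensions, for example, it is decided in degree $8$, whereas the minors have degree $26$.

To write a complete set of equations, let $\Delta=\pm1$ on $S^\pm$. On $S^{\otimes d}$ put
\begin{equation}
\g_a^{(i)}=\Delta^{\otimes(i-1)}\otimes\g_a\otimes1^{\otimes(d-i)},\qquad
\Gamma_a(u)=\sum_{i=1}^du_i\g_a^{(i)}\quad(u\in\C^d).
\end{equation}

\st{Proposition 3:} {\it Let $5\leq m<n$ and $d\geq D(m)$. A spinor $\phi\in S^+$ has nullity at least $n-m$ if and only if
\begin{equation}\label{crit}
\Gamma_{a_1}(u)\,\Gamma_{a_2}(u)\cdots\Gamma_{a_{n+m+1}}(u)\ \phi^{\otimes d}=0
\end{equation}
for all indices and all $u$ with $\sum u_i^2=0$. The statement is false for $2\leq d<D(m)$.}
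\medskip

The three propositions are proved in section 5.

\section{THE COPIES OF A SPINOR AND THE GROUP $O(d)$}

\subsection{Howe's duality}

Let $b_1,\dots,b_d$ be the standard orthonormal basis of $\C^d$. The space
$$
F_{n,d}=\Lambda(E_n\otimes\C^d)=\bigotimes_{i=1}^d\Lambda(E_n\otimes b_i)=S_n^{\otimes d}
$$
carries the diagonal action of $\so(2n)$ and a commuting action of $O(d)=O(d,\C)$. The irreducible modules $W_\lambda$ of $O(d)$ are labelled by the partitions $\lambda$ whose columns satisfy $\lambda_1'+\lambda_2'\leq d$; we call these admissible for $d$. The module $W_\emptyset$ is trivial and $W_{(1^d)}=\det$. The duality theorem (\cite{howe}; see also \cite[Prop.~3.7]{pecher}) states that, for $n,d\geq1$,
\begin{equation}\label{howe}
F_{n,d}=\bigoplus_{\lambda\ {\rm admissible},\ \lambda_1\leq n}W_\lambda\otimes V^{(n)}_\lambda,\qquad
V_\lambda^{(n)}=[\tfrac d2-\lambda_n',\dots,\tfrac d2-\lambda_1'].
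\end{equation}

Let $\Omega\subset O(d)$ be the group of signed permutation matrices, and $\chi$ the character by which it acts on the monomial $u_1\cdots u_d$. The $i$-th sign change acts on $F_{n,d}$ as the chirality of the $i$-th factor. A permutation exchanges the factors, with a minus sign whenever two odd factors cross. Hence
\begin{equation}\label{inv}
(F_{s,d}\otimes\chi^k)^\Omega=A_{d,k,s},\qquad\hbox{and in particular}\qquad F_{n,d}^\Omega=\Sym^dS^+ .
\end{equation}

\subsection{The level}

Let $d\geq2$. By a pair we mean two null vectors $u,u'\in\C^d$ with $u\cdot u'=1$. It defines $h=h_{u,u'}\in\so(d)$ by $hu=u$, $hu'=-u'$, and $h=0$ on their orthogonal complement. All pairs are conjugate under $O(d)$, and $h_{u',u}=-h_{u,u'}$. The {\it level} of an $O(d)$-module $W$ is the largest eigenvalue of $h$, and $W[j]$ denotes the eigenspace of eigenvalue $j$.

Let $\Pi\subset\C^d$ be a nondegenerate subspace of dimension at least two. We say that $w\in W$ has {\it level at most $m$ on $\Pi$} if, for every pair in $\Pi$, it has no component in $W[j]$ with $j<-m$. Exchanging $u$ and $u'$ then excludes $j>m$ as well. Such vectors form an $O(\Pi)$-submodule, which is therefore the sum of all irreducible $O(\Pi)$-submodules of level at most $m$. If $\Pi=\C^d$ we omit it.

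\st{Lemma 1:} {\it Let $d\geq3$, and let $\lambda=(L,\nu)$ be admissible, with first row $L\geq1$ and $\lambda\neq(1^d)$. Then $\nu$ is admissible for $d-2$, the level of $W_\lambda$ is $L$, and $W_\lambda[-L]\simeq W_\nu$ as a module for $O(d-2)$.}

\pf The admissibility of $\nu$ follows from $\nu_j'=\lambda_j'-1$ for $j\leq L$. Write
$$
F_{L,d}=\Lambda(E_L\otimes\langle u,u'\rangle)\otimes F_{L,d-2}.
$$
The operator $h$ counts the factors $e\otimes u$ minus the factors $e\otimes u'$, so its eigenvalues lie in $[-L,L]$. In the first tensor factor the value $-L$ occurs only on the line $\Lambda^L(E_L\otimes u')$. This line is stable under $\so(2L)$ and has weight zero. Hence $F_{L,d}[-L]\simeq F_{L,d-2}$ for $O(d-2)\times\so(2L)$. In (\ref{howe}) the highest weight attached to $\lambda$ for $d$ equals that attached to $\nu$ for $d-2$, and distinct partitions give distinct weights. Comparing the multiplicity spaces of this weight proves the claim.\qed

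The trivial module and $\det$ have level $0$. For $d=2$ the remaining modules $W_{(L)}$ have eigenvalues $\pm L$. So for $d\geq2$ and $m\geq1$, the level of $W_\lambda$ is at most $m$ exactly when $\lambda_1\leq m$.

\subsection{The powers of the spinors of $X_m$}

Let $M_d\subset\Sym^dS^+$ be the span of all $\phi^{\otimes d}$ with $\phi\in X_m$. Polynomials of degree $d$ are linear forms on $\Sym^dS^+$, and $I_d$ is the annihilator of $M_d$.

\st{Lemma 2:} {\it $M_d=\bigoplus_{\lambda_1\leq m}W_\lambda^\Omega\otimes V_\lambda^{(n)}$. For $d\geq2$ this is the space of vectors of $\Sym^dS^+$ of level at most $m$.}

\pf By (\ref{orbit}) and (\ref{inv}), $M_d$ is the $G$-module generated by $\Sym^dS_m^+=F_{m,d}^\Omega$. As an $O(d)$-submodule of $F_{n,d}$, the space $F_{m,d}$ has the form $\bigoplus W_\lambda\otimes U_\lambda$ with $U_\lambda\subset V_\lambda^{(n)}$. By (\ref{howe}) for $m$, we have $U_\lambda\neq0$ exactly when $\lambda_1\leq m$. Each nonzero $U_\lambda$ generates the irreducible module $V^{(n)}_\lambda$.\qed

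\section{THE QUADRIC OF NULL VECTORS OF $\C^d$}

In this section $d\geq3$. The quadric $Q=\{[u]:\sum u_i^2=0\}\subset{\mathbb P}^{d-1}$ is then smooth and irreducible.

\subsection{Modules as spaces of sections}

Fix a pair $(v,v')$. The eigenvalues $-1,0,1$ of ${\rm ad}\,h$ give $\so(d)=\n^-\oplus{\mathfrak l}\oplus\n$. We have $Q=O(d)/P$, where the stabilizer $P$ of $[v]$ is the semidirect product of $\C^\times\times O(d-2)$ with $\exp\n$, and $\tau\in\C^\times$ sends $v$ to $\tau v$.

For $\nu$ admissible for $d-2$ and $t\in{\mathbb Z}$, let $Z_\nu(t)$ be the $P$-module $W_\nu$ on which $\tau$ acts as $\tau^{-t}$ and $\n$ acts as zero. Let $\ce_\nu(t)=\ce_\nu(0)\otimes{\cal O}_Q(t)$ be the associated bundle. Its sections are the regular maps $\theta:O(d)\to Z_\nu(t)$ with $\theta(gp)=p^{-1}\theta(g)$. We need the Borel--Weil theorem in the following form, valid for the disconnected group.

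\st{Lemma 3:} {\it The module $H^0(Q,\ce_\nu(t))$ is $W_{(t,\nu)}$ if $t\geq\max(1,\nu_1)$. For $t=0$ it is the trivial module if $\nu=\emptyset$, and $\det$ if $\nu=(1^{d-2})$. In all other cases it is zero.}

\pf Let $W$ be irreducible of level $L$. The subspace generated from $W[-L]$ by $\n$ is stable under $\so(d)$, by the Poincar\'e--Birkhoff--Witt theorem. It is also stable under $O(d-2)$, which meets both components of $O(d)$. So it is all of $W$, and $W/\n W\simeq W[-L]$. By Frobenius reciprocity, the multiplicity of $W$ in the space of sections is $\dim{\rm Hom}_P(W,Z_\nu(t))$. This vanishes unless $L=t$, and then it is the multiplicity of $W_\nu$ in $W[-L]$. Lemma 1 gives the answer for $L\geq1$. The irreducible modules of level zero are the trivial one and $\det$.\qed

\subsection{The level on the coordinate hyperplanes}

Let $K_\lambda\subset W_\lambda$ be the space of vectors which have level at most $m$ on each of the $d$ hyperplanes $b_i^\perp$. It is stable under $\Omega$.

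\st{Lemma 4:} {\it Let $\lambda=(m+k,\nu)$ be admissible, with $m,k\geq1$, and put $s=m-(d-1)k$. Then, as modules for $\Omega$,}
\begin{equation}\label{K}
K_\lambda\simeq H^0(Q,\ce_\nu(s))\otimes\chi^k .
\end{equation}

\pf Put $L=m+k$. By Lemma 3, $W_\lambda=H^0(Q,\ce_\nu(L))$. The section attached to $w$ is $\theta_w(g)={\rm pr}(g^{-1}w)$, where pr is the projection on $W_\lambda[-L]$. Write $w=\sum_{j\geq0}w_j$ with $w_j\in W_\lambda[j-L]$. In the chart $x\mapsto\exp(x)[v]$, $x\in\n^-$, we have
\begin{equation}
\theta_w(\exp x)=\sum_{j\geq0}\frac{(-x)^j}{j!}\,w_j .
\end{equation}
The $j$-th term is homogeneous of degree $j$ in $x$. It is the local expression of the section $\theta_{w_j}$ on a dense open set, so it vanishes identically only if $w_j=0$. Therefore $\theta_w$ vanishes to order at least $k$ at $[v]$ exactly when $w$ has no component of eigenvalue less than $k-L=-m$. By equivariance the same holds at $[u]$ for every pair $(u,u')$.

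Every nonzero null vector of $b_i^\perp$ belongs to a pair in $b_i^\perp$. Hence $w$ has level at most $m$ on $b_i^\perp$ exactly when $\theta_w$ vanishes to order at least $k$ at every point of $Q_i=Q\cap\{u_i=0\}$. The divisor $Q_i$ is smooth and reduced, so this says that $\theta_w$ is divisible by $u_i^k$.

The divisors $Q_1,\dots,Q_d$ have no common components. For $d=3$ they are disjoint pairs of points, and for $d\geq4$ they are distinct irreducible quadrics. Consequently
\begin{equation}
K_\lambda=(u_1\cdots u_d)^k\cdot H^0(Q,\ce_\nu(L-dk)).
\end{equation}
Since $L-dk=s$, and $\Omega$ acts on $u_1\cdots u_d$ by $\chi$, this is (\ref{K}).\qed

\section{THE MINIMAL CONSTRAINTS AND THEIR DEGREE}

\subsection{The generators: proof of Proposition 1}

The cone $X_m$ spans the irreducible module $S^+$, so $I_1=0$. By Lemma 2,
$$
\cg_2=\Sym^2S^+/M_2=\bigoplus_{m<L\leq n}W_{(L)}^\Omega\otimes[1^{n-L},0^L].
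$$
For $d=2$ the group $\Omega$ is generated by the rotation through $\pi/2$, which has eigenvalues $i^{\pm L}$ on $W_{(L)}$, and by a reflection, which exchanges the two eigenlines of $h$. So $W^\Omega_{(L)}$ is a line if $4$ divides $L$, and is zero otherwise. This proves (\ref{g2}).

Let $d\geq3$. The annihilator of $(S^+)^*\cdot I_{d-1}$ in $\Sym^dS^+$ is the prolongation
$$
\widehat M_d=\Sym^dS^+\cap(M_{d-1}\otimes S^+),
$$
and $\cg_d=\widehat M_d/M_d$. The group $O(b_d^\perp)$ acts only on the first factor of $F_{n,d}=F_{n,d-1}\otimes S$. By Lemma 2 for $d-1$, the space $\widehat M_d$ therefore consists of the $\Omega$-invariant vectors of level at most $m$ on $b_d^\perp$. By their invariance, these vectors have level at most $m$ on every $b_i^\perp$. Thus $\widehat M_d=\bigoplus K_\lambda^\Omega\otimes V_\lambda^{(n)}$. Since $K_\lambda=W_\lambda$ for $\lambda_1\leq m$, we obtain
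\begin{equation}\label{gK}
\cg_d=\bigoplus_{m<\lambda_1\leq n}K_\lambda^\Omega\otimes V_\lambda^{(n)} .
\end{equation}
Write $\lambda=(m+k,\nu)$ and $s=m-(d-1)k$, and apply Lemmas 3 and 4. If $s<0$ there is no contribution.

If $s=0$, then $K_\lambda$ is $\chi^k$ for $\nu=\emptyset$, is $\det\cdot\chi^k$ for $\nu=(1^{d-2})$, and is zero otherwise. The character $\det\cdot\chi^k$ takes the value $-1$ on a transposition, so it gives no invariant. The character $\chi^k$ is trivial exactly for even $k$. These are the terms with $s=0$ in (\ref{gd}).

If $s\geq1$, then $K_\lambda=0$ unless $\nu_1\leq s$, in which case $K_\lambda\simeq W_{(s,\nu)}\otimes\chi^k$. By (\ref{howe}) for $s$ and by (\ref{inv}),
$$
\dim K_\lambda^\Omega=c_{d,k,s}(a),\qquad a=(\tfrac d2-1-\nu_s',\dots,\tfrac d2-1-\nu_1').
$$
As $\nu$ runs over the partitions admissible for $d-2$ with $\nu_1\leq s$, the weight $a$ runs over exactly those highest weights of $F_{s,d}$ which have all $|a_i|<d/2$. Finally, the columns of $\lambda$ have lengths $1+\nu_1',\dots,1+\nu_s'$, followed by $m+k-s=dk$ columns of length one. So $V_\lambda^{(n)}$ is the module written in (\ref{gd}).\qed

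\subsection{The exact degree: proof of Proposition 2}

Write $\sigma=\sigma(m)$ and $D=D(m)$. For $t=\lceil m/2\rceil\geq3$ we have $2^{t-1}+t\geq2t+1>m$. Also $2^{s-1}+s\leq4$ for $s\leq2$. Hence
\begin{equation}\label{ineq}
3\leq\sigma\leq\lceil m/2\rceil\leq\lfloor m/2\rfloor+1\leq D\leq2^{\sigma-1},
\end{equation}
where the last inequality is the definition of $\sigma$.

Consider a nonzero term of (\ref{gd}). If $k\geq2$, then $s\geq0$ gives $d\leq\lfloor m/2\rfloor+1\leq D$. If $k=1$, then $s=m+1-d$ and $\Lambda^dS_s^-\neq0$. This requires $s\geq1$ and $d\leq2^{s-1}$, that is, $2^{s-1}+s>m$. So $s\geq\sigma$ and again $d\leq D$. The first assertion follows.

For the second we use a spinorial analogue of the classical forms $\sum x_ig_i(y)$ of Perazzo. By (\ref{ineq}) there are linearly independent $\beta_1,\dots,\beta_D\in S_\sigma^-$ with $\beta_j=e_j$ for $j\leq\sigma$. Since $\sigma+D=m+1\leq n$, we can define
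\begin{equation}\label{ex}
\phi=\sum_{i=1}^De_{\sigma+i}\wedge\beta_i\ \in S^+ .
\end{equation}

Suppose $z\phi=0$. Write $z=x+y+w$, where $x$ lies in the span of the $e_j$ with $j>\sigma$, $y$ in the span of the $f_j$ with $j>\sigma$, and $w\in E_\sigma\oplus E_\sigma^*$. The spinors $x\phi$, $w\phi$, $y\phi$ have degrees $2,1,0$ in the $e_j$ with $j>\sigma$, so each of them vanishes.

Since the $\beta_i$ are independent, $x\phi=0$ gives $x\wedge e_{\sigma+i}=0$ for all $i$, whence $x=0$. From $w\phi=0$ we get $w\beta_i=0$ for all $i$. In particular $w$ annihilates the spinors $e_1,\dots,e_\sigma$, whence $w=0$. From $y\phi=0$ we get $y(e_{\sigma+i})=0$ for $1\leq i\leq D$. Thus $N(\phi)=\langle f_{m+2},\dots,f_n\rangle$, and $\phi\notin X_m$.

On the other hand, with $E'=\langle e_{\sigma+1},\dots,e_{m+1}\rangle$,
$$
\phi^{\otimes d}\in\Lambda^d(E'\otimes\C^d)\otimes F_{\sigma,d}.
$$
The two factors are $O(d)$-modules of levels at most $d$ and $\sigma$. For $2\leq d\leq D-1$ the level of $\phi^{\otimes d}$ is therefore at most $D-1+\sigma=m$. By Lemma 2, $\phi^{\otimes d}\in M_d$, so all of $I_d$ vanishes at $\phi$. As $I_1=0$ and $I$ is homogeneous, $\phi$ satisfies every equation of $X_m$ of degree less than $D$.\qed

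\subsection{The explicit criterion: proof of Proposition 3}

Let $d\geq2$, and let $(u,u')$ be a pair. The $\Gamma_a(u)$ span the same space as the exterior products with the $e_j\otimes u$ and the contractions which remove the $e_j\otimes u'$. These $2n$ operators anticommute, and each raises $h$ by one. They generate an exterior algebra over which $F_{n,d}$ is free, with generating space $F_{n,d}[-n]$. The part of degree $j$ is $F_{n,d}[j-n]$.

An element of an exterior algebra on $2n$ generators is annihilated by all products of $p$ generators exactly when it has no component of degree at most $2n-p$. Taking $p=n+m+1$, we see that (\ref{crit}) holds for $u$ exactly when $\phi^{\otimes d}$ has no component of eigenvalue less than $-m$. By Lemma 2, it holds for all null $u$ exactly when all of $I_d$ vanishes at $\phi$.

If $d\geq D(m)$, this is equivalent to $\phi\in X_m$. In fact, if $\phi\notin X_m$, some homogeneous generator of degree at most $D(m)$ is nonzero at $\phi$, and we may multiply it by a power of a linear form which is nonzero at $\phi$. For $2\leq d<D(m)$ the spinor (\ref{ex}) is a counterexample.\qed

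\noindent{\bf Remark.} For $d=2$ the operator $h$ is proportional to $\sum_a\g_a^{(1)}\g_a^{(2)}$, and only multiples of $4$ occur in the expansion of $\phi\otimes\phi$ in its eigenvectors. So for $m\leq3$ eq.~(\ref{crit}) reduces to $\sum_a\g_a\phi\otimes\g_a\phi=0$. Let $B$ be the invariant pairing of spinors. Pairing the last equation with $B\psi\otimes B\psi$ gives $z_az^a=0$ for $z_a=\langle B\psi,\g_a\phi\rangle$ and all $\psi$. This is Proposition 3 of \cite{bud}.

\section{LOW DIMENSIONS AND FERMION MULTIPLETS}

\subsection{The constraints for $m\leq7$}

For $1\leq s\leq3$ the module $\Sym^dS_s^+$ is irreducible with $a_1=d/2$, so it does not contribute to (\ref{gd}). Neither do $\Lambda^3S_4^-$ and $\Lambda^3S_5^-$, which are irreducible with $a_1=\frac32$. The other nonzero exterior powers which arise for $m\leq7$ are
$$
\Lambda^3S_3^-=[(\tfrac12)^3],\qquad\Lambda^4S_3^-=[0^3],\qquad\Lambda^4S_4^-=[2,0^3]\oplus[1^4].
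$$
Besides the quadrics (\ref{g2}), the minimal generators are then the following. A term with a negative exponent is to be omitted.
$$
\begin{array}{c|c|l}
m&d&\cg_d\\ \hline
1,2,3&&\hbox{none}\\
4,5&3&[(\frac32)^{n-6},(\frac12)^6]\\
6&4&[2^{n-7},1^4,0^3]\oplus[2^{n-8},1^8]\\
7&4&[2^{n-8},1^8]
\end{array}
$$
For $m\leq3$ we recover the $1,10,66,364$ quadrics for $n=4,5,6,7$. For $m=n-1$ we obtain the minimal conditions for the solvability of Cartan's equation. There are none in $10$ dimensions. There are $32$ cubics in $12$ dimensions, $1001$ quartics in $14$, and one quadric with $6435$ quartics in $16$.

\subsection{Reduction to ten dimensions}

Since $I=0$ for $n=5$ and $m=4$, every spinor of $S_5^+$ is annihilated by a nonzero vector of $E_5\oplus E_5^*$. Hence $X_5=X_4$ for $n\geq6$, which is one of the gaps of \cite{tt}. Let $T^{(j)}\in\Lambda^jV$ be the tensor
$$
T_{a_1\dots a_j}=\langle B\phi,\g_{[a_1}\cdots\g_{a_j]}\phi\rangle .
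$$
For a Weyl spinor it vanishes unless $j\equiv n\pmod4$, and the quadrics (\ref{g2}) are the components of the $T^{(j)}$ with $j<n-m$.

\st{Proposition 4:} {\it For $n\geq6$, the ideal of the Weyl spinors which are reducible to ten dimensions is generated by the equations}
\begin{equation}\label{ten}
T^{(j)}=0\quad(j\leq n-8),\qquad T_{a_1\dots a_{n-6}bc}\,\g^b\g^c\phi=0 .
\end{equation}

\pf A vector $z\in N(\phi)$ annihilates $\phi\otimes B\phi$ from both sides. Therefore every $T^{(j)}$ is annihilated both by exterior product and by contraction with $z$. If $z_1,\dots,z_p\in N(\phi)$ are independent and span $N$, it follows that
\begin{equation}\label{div}
T^{(j)}=z_1\wedge\dots\wedge z_p\wedge T',\qquad T'\in\Lambda^{j-p}(N^\perp/N).
\end{equation}
For $\phi\in X_4$, the tensor $T^{(n-4)}$ is thus a multiple of $z_1\wedge\dots\wedge z_{n-4}$, and the cubics in (\ref{ten}) vanish. They span a $G$-submodule of $I_3$. Since $\cg_3$ is irreducible and $\cg_d=0$ for $d>3$, it remains to show that they do not all lie in the ideal generated by the quadrics.

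Take $\phi_0=1+e_1\wedge\dots\wedge e_6$, for which $N(\phi_0)=\langle f_7,\dots,f_n\rangle$. By (\ref{div}) it satisfies the quadrics in (\ref{ten}). It is not pure, so $T^{(n-4)}=f_7\wedge\dots\wedge f_n\wedge\omega$ with $\omega\neq0$. Invariance under $SL(E_6)$ makes $\omega$ a multiple of $\sum_{j\leq6}e_j\wedge f_j$. This bivector sends $\phi_0$ to a nonzero multiple of $\phi_1=1-e_1\wedge\dots\wedge e_6$. The cubic expression in (\ref{ten}), evaluated at $\phi_0$, is then a nonzero multiple of $(f_7\wedge\dots\wedge f_n)\otimes\phi_1$.\qed

\subsection{Dirac spinors and multiplets}

Consider now $q$ Weyl spinors, of any prescribed chiralities. We require that the equations (\ref{cartan}) for all of them have $n-m$ independent solutions in common. A Dirac spinor is the case $q=2$ with opposite chiralities. Put
$$
\sigma_q(m)=\min\{s\geq1:\ 2^{s-1}q+s>m\},\qquad D_q(m)=m+1-\sigma_q(m).
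$$

\st{Proposition 5:} {\it If $5\leq m<n$ and $m>q$, then Proposition 2 holds for these multiplets, with $D_q(m)$ in place of $D(m)$.}

\pf Let $Y=Y_0\oplus Y_1$ be a graded space, where $\dim Y_0$ and $\dim Y_1$ are the numbers of spinors of positive and of negative chirality. Put $R_s^\pm=(S_s^\pm\otimes Y_0)\oplus(S_s^\mp\otimes Y_1)$. The multiplets form $R_n^+$, and our variety is $G\cdot R_m^+$.

Let $\Omega$ act on $Y^{\otimes d}$ by the parities of the factors and by permutations with the sign rule. Then $(F_{s,d}\otimes Y^{\otimes d}\otimes\chi^k)^\Omega$ is $\Sym^dR_s^+$ for even $k$, and $\Lambda^dR_s^-$ for odd $k$. The proofs of Lemma 2 and of (\ref{gK}) apply unchanged, with $W_\lambda^\Omega$ and $K_\lambda^\Omega$ replaced by $(W_\lambda\otimes Y^{\otimes d})^\Omega$ and $(K_\lambda\otimes Y^{\otimes d})^\Omega$. Lemmas 3 and 4 do not involve $Y$.

Since $m>q$, we have $2\leq\sigma_q\leq\sigma$, and so $D_q\geq D\geq\sigma_q$. Consider a generator of degree $d\geq3$. If $k\geq2$, then $d\leq\lfloor m/2\rfloor+1\leq D_q$. If $k=1$ and $s\geq1$, we need $\Lambda^dR_s^-\neq0$, so $d\leq2^{s-1}q$ and $d\leq D_q$. If $k=1$ and $s=0$, the possible spaces of invariants are $\Lambda^dY_1$ and $\Lambda^dY_0$. Both vanish, because $d=m+1>q$.

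For the lower bound we may assume, after a reflection of $V$, that $Y_0$ contains a vector $y_0\neq0$. Choose $D_q$ independent elements $\beta_i\in R^-_{\sigma_q}$ with $\beta_j=e_j\otimes y_0$ for $j\leq\sigma_q$. The argument following (\ref{ex}) then applies, with $\sigma_q$ and $D_q$ in place of $\sigma$ and $D$.\qed

\section{THE ROLE OF THE CONSTRAINTS}

Cartan's quadrics are the first member of a sequence of constraints, one for each stage of the dimensional reduction. The degree of these constraints is fixed by the dimension in which the reduction ends, whatever the dimension in which it starts. For $m\geq5$ the mechanism is the exclusion principle. The equations of highest degree come from $\Lambda^dS_s^-$ with $d+s=m+1$, and they cease to exist when $d$ exceeds the number $2^{s-1}$ of components of a Weyl spinor. This is the origin of the logarithm in $D(m)$.

We have not treated the Pauli spinors of odd dimension, the higher syzygies of the ideals, or the additional conditions which make a solution $z$ real in a given signature. The last are needed when $z$ is to be a physical momentum, as in \cite{bud}.

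\end{document}
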